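\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{cited}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Dmu{D^{(\mu)}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Recovering the distributed derivative in an unknown medium]{Fractional diffusion: recovering the distributed derivative when the medium and the input are unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a distributed-order diffusion model the memory of the material is described by a measure $\mu$ on the orders $0<\alpha\le1$. Rundell and Zhang showed that one time trace of the solution determines a smooth density $\mu$ when the rest of the model is known. For an unknown medium, Jin and Kian recovered the endpoints of the support of the density.

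We show that in an unknown medium, of any dimension, one trace on an arbitrarily short time interval determines an arbitrary finite positive measure $\mu$ up to an unavoidable constant factor. Uniqueness can fail only if the trace sees finitely many eigenmodes. This case does produce counterexamples, but it never arises for a nonzero trace taken away from the excitation. For such traces we then let the time profile of the input be unknown too, and observe only after it has been switched off. Both $\mu$ and the input are still determined up to constant factors, unless $\mu$ is a finite combination of rational orders. An example shows that this exception cannot be dropped.

\medskip
\noindent Keywords: distributed-order fractional diffusion, inverse problem, uniqueness, unknown medium.

\noindent AMS subject classifications: 35R30, 35R11, 26A33, 30D20.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

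A random walk whose waiting times have finite mean and whose jumps have finite variance is governed, on large scales, by the heat equation. When the waiting time density has a tail of size $t^{-1-\alpha}$ with $0<\alpha<1$, the walker spreads more slowly and the time derivative gives way to the Djrbashian--Caputo derivative $\partial_t^\alpha$. A material containing traps of many kinds need not have a single exponent, and this leads to the distributed derivative
\begin{equation}\label{eqn:Dmu}
\Dmu u=\int_{(0,1]}\partial_t^\alpha u\;d\mu(\alpha),
\end{equation}
see \cite{Kochubei}. Point masses give the single-term and multi-term models, and densities give the continuously distributed ones.

The measure $\mu$ has to be inferred from experiment. Rundell and Zhang \cite{RZ} considered $\Dmu u=u_{xx}$ on $(0,1)$, driven at $x=0$ by a known input whose Laplace transform has no positive zeros. They proved that the value or the flux at one other point, recorded for all $t>0$, determines a density $\mu\in C^1[0,1]$ with $\mu\ge0$ and $\mu(1)\ne0$. Li, Luchko and Yamamoto \cite{LLY} obtained uniqueness from an interior trace generated by initial data. Li, Fujishiro and Li \cite{LFL} treated a finite time interval and $d\le3$, for continuous densities of finite oscillation and smooth nonnegative boundary inputs, which need not coincide. Jin and Kian \cite[Theorem 2.3]{JK} reached a class of integrable densities. In all these theorems the domain and the elliptic operator are given.

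That is a strong assumption, since a material with unknown memory will seldom have known diffusivity. Jin and Kian removed it for one order \cite{JK1} and for finitely many orders \cite{JKmulti}. For a continuous density supported on an interval they proved in \cite{JK} that a boundary trace in an unknown medium determines the upper endpoint of the support and, under a sign condition, the lower one. They left open whether the density itself can be recovered. As far as we know this is the strongest earlier result on distributed orders in an unknown medium.

Our first main result, Theorem~\ref{thm:known}, answers this question. Two experiments with the same time profile $g$ may differ in the domain, the coefficients, the spatial form of the excitation and the sensor. If they give the same nontrivial trace on $(0,T)$, then $\mu_2=a\mu_1$ for a constant $a>0$, with one exception: both traces see only finitely many eigenmodes and the top orders differ. Here $\mu_1,\mu_2$ are arbitrary finite positive measures, $T>0$ is arbitrary, and no sign condition is placed on the data. The exception really occurs, but it is excluded both in the setting of \cite{RZ} and under the hypotheses of \cite{JK}. The factor $a$ cannot be removed, except in a known medium, where $a=1$.

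One may then ask whether the input has to be known. Measurements taken after an unknown source has ceased to act have been studied for a single order, see \cite{JannoKinash,JannoKian,Janno}. Ashurov and Yamamoto \cite{AY} recover a single irrational order and a temporal source factor from data for all $t>0$, with a known operator and an unknown initial value. Irrationality of the order is also the key hypothesis in \cite{Janno}. Our second main result, Theorem~\ref{thm:blind}, treats general measures in an unknown medium. If the sensor is away from the excitation, any time window after the input has stopped determines both $\mu$ and $g$ up to constant factors, provided that $\mu$ is not a finite combination of rational orders. The unrestricted statement is false, already for the equation of \cite{RZ}. In that geometry, however, there is no exception for $\mu$ if the record starts at $t=0$.

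Instead of expanding the trace for small or large times, we continue its Laplace transform to the Riemann surface of the logarithm and compare the poles found there. Section~\ref{sec:prelim} describes the model and represents the data. Section~\ref{sec:symbol} contains the function theory. The two uniqueness theorems are proved in Sections~\ref{sec:known} and~\ref{sec:blind}, and the classical theorems that we use are stated in the appendix.

\section{Preliminary material}\label{sec:prelim}

\begin{assumption}\label{ass:mu}
$\mu$ is a nonzero finite positive Borel measure on $(0,1]$.
\end{assumption}

An atom at $\alpha=0$ is left out because it would act as a constant potential. We write
\[
b=\max\supp\mu,\qquad \Phi(z)=\int z^\alpha\,d\mu(\alpha),
\]
so that $b$ is the top order and $\Phi$ is the Laplace symbol of $\Dmu$. The function $\Phi$ maps the sector $\Sigma=\{|\arg z|\le3\pi/4\}$ into itself, since the upper and lower halves of $\Sigma$ are convex cones preserved by each $z^\alpha$.

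Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a smooth bounded domain and let
$\LL u=\nabla\cdot(\sigma\nabla u)-qu$, where the symmetric positive definite matrix $\sigma$ and the potential $q\ge0$ are smooth on $\overline\Omega$. Our model is
\begin{equation}\label{eqn:model}
\begin{aligned}
\Dmu u-\LL u&=g(t)F(x), &&x\in\Omega,\ t>0,\\
u&=g(t)\varphi(x), &&x\in\partial\Omega,\ t>0,\\
u(x,0)&=0, &&x\in\Omega,
\end{aligned}
\end{equation}
with smooth real $F$ and $\varphi$. The input $g$ is real, and $e^{-\gamma t}g\in L^1(0,\infty)$ for some $\gamma$. The overposed data is the trace
\[
h(t)=\ell(u(\cdot,t)),
\]
where $\ell$ is a real continuous linear functional on $C^1(\overline\Omega)$, for instance a point value or the flux at a point.

\begin{definition}
We call $\EE=(\Omega,\LL,F,\varphi,\ell)$ a configuration. It is \emph{separated} if $\supp\ell$ is disjoint from $\supp F\cup\supp\varphi$.
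\end{definition}

Both measurements considered in \cite{RZ} are separated. When two experiments are compared, every object carries an index $j=1,2$, and no relation between $\EE_1$ and $\EE_2$ is assumed.

\subsection{The response function}

Let $A$ be $-\LL$ with homogeneous Dirichlet conditions. For $-\lambda$ outside the spectrum of $A$, let $V(\lambda)$ solve
\[
(\lambda-\LL)V=F\ \text{ in }\Omega,\qquad V=\varphi\ \text{ on }\partial\Omega.
\]
The \emph{response function} of the configuration is $m(\lambda)=\ell(V(\lambda))$. It does not depend on $\mu$ or $g$.

\begin{lemma}\label{lem:m}
There are an integer $N\ge0$, a real polynomial $m_0$, numbers $0<\lambda_1<\lambda_2<\cdots$ and real $c_n\ne0$ such that
\begin{equation}\label{eqn:m}
m(\lambda)=m_0(\lambda)+\lambda^N\sum_n\frac{c_n}{\lambda+\lambda_n},\qquad \sum_n|c_n|<\infty .
\end{equation}
Either the sum is finite, possibly empty, or $\lambda_n\to\infty$. Moreover $\|V(\lambda)\|_{C^1(\overline\Omega)}\le C(1+|\lambda|)^N$ on $\Sigma$.
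\end{lemma}

\begin{proof}
With $V_0=V(0)$ we have $V(\lambda)=V_0-\lambda(\lambda+A)^{-1}V_0$. Iteration gives
\[
V(\lambda)=\sum_{k=0}^{N-1}(-\lambda)^kA^{-k}V_0+(-\lambda)^N(\lambda+A)^{-1}A^{1-N}V_0 .
\]
Let $(\Lambda_k,e_k)$ be the real orthonormal eigenpairs of $A$. Elliptic regularity gives $\|e_k\|_{C^1}\le C\Lambda_k^s$ for some $s$, and Weyl's law gives $\Lambda_k\ge ck^{2/d}$. For large $N$ the eigenfunction expansion of $A^{1-N}V_0$ therefore converges absolutely in $C^1(\overline\Omega)$. The bound follows because $|\lambda+\Lambda_k|\ge\Lambda_1/\sqrt2$ on $\Sigma$. To obtain \eqref{eqn:m}, apply $\ell$, collect equal eigenvalues and discard the zero terms.
\end{proof}

Thus $m$ is meromorphic, its poles $-\lambda_n$ are simple and negative, and it is rational exactly when they are finite in number. The $\lambda_n$ are the eigenvalues that the experiment both excites and sees. At times we shall need the condition
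\begin{equation}\label{eqn:dense}
\sum_n\lambda_n^{-\varepsilon}=\infty\quad\text{for some }\varepsilon>0 .
\end{equation}

\begin{lemma}\label{lem:separated}
For a separated configuration, $|m(\lambda)|\le Ce^{-c|\lambda|^{1/2}}$ on $\Sigma$ with $c>0$. If $m\not\equiv0$, then \eqref{eqn:dense} holds, and in particular $m$ is not rational.
\end{lemma}

\begin{proof}
Let $U_\rho$ be the set of points of $\overline\Omega$ at distance less than $\rho$ from $\supp\ell$. Choose $r>0$ so that $F$ and $\varphi$ vanish on $U_{3r}$. If $\chi$ is real, Lipschitz and zero outside $U_{3r}$, testing the equation with $\chi^2\overline V$ gives, in $L^2$ norms and for $\lambda\in\Sigma$,
\[
|\lambda|\,\|\chi V\|^2+\|\chi\nabla V\|^2\le C\|\chi\nabla V\|\,\|V\nabla\chi\|.
\]
Hence $|\lambda|\,\|\chi V\|^2\le C\|V\nabla\chi\|^2$, and so
\[
\|V\|_{L^2(U_\rho)}^2\le\frac{Cn^2}{r^2|\lambda|}\,\|V\|^2_{L^2(U_{\rho+r/n})},\qquad 2r\le\rho\le3r-r/n .
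\]
Take $n=\lfloor c_0|\lambda|^{1/2}\rfloor$ with $c_0$ so small that the factor is at most $1/4$. After $n$ steps, $\|V\|_{L^2(U_{2r})}\le2^{-n}\|V\|_{L^2(\Omega)}$. Local elliptic estimates for $\LL V=\lambda V$ bound the $C^1$ norm of $V$ on $U_r$ by a power of $1+|\lambda|$ times $\|V\|_{L^2(U_{2r})}$. With Lemma~\ref{lem:m} this proves the decay.

Now suppose that $\sum\lambda_n^{-1/4}<\infty$ and put $B(\lambda)=\prod(1+\lambda/\lambda_n)$. Since $\prod(1+|\lambda|/\lambda_n)\le\exp(C|\lambda|^{1/4})$, formula \eqref{eqn:m} shows that $Bm$ is entire of order at most $1/4$. It tends to zero along the positive axis. By the Phragm\'en--Lindel\"of theorem in the plane cut along that axis it is bounded, and so it vanishes identically.
\end{proof}

\subsection{Representation of the overposed data}

As in \cite{JK}, we characterize the solution of \eqref{eqn:model} through its Laplace transform. It is the $C^1(\overline\Omega)$-valued distribution, supported in $t\ge0$, with $\hat u(z)=\hat g(z)V(\Phi(z))$ for large $\re z$. It exists by the bound in Lemma~\ref{lem:m}, and it is the only Laplace transformable solution. Therefore
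\begin{equation}\label{eqn:hhat}
\hat h(z)=\hat g(z)\,m(\Phi(z)).
\end{equation}

\begin{lemma}\label{lem:kernel}
For every sufficiently large integer $J$ we have $h=\partial_t^J(g*K)$, where $K$ is continuous on $\mathbb R$, zero for $t\le0$, real analytic for $t>0$, and $\hat K(z)=z^{-J}m(\Phi(z))$. For a separated configuration one may take $J=0$. If $g(t)=0$ for $t>T_0$, then $h$ is real analytic on $(T_0,\infty)$.
\end{lemma}

\begin{proof}
The function $m\circ\Phi$ is holomorphic inside $\Sigma$ and polynomially bounded there. For large $J$ the integral
\[
K(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{zt}z^{-J}m(\Phi(z))\,dz
\]
converges absolutely, vanishes for $t\le0$ and has the stated transform. For $t>0$ we may move the contour to the rays $1+\rho e^{\pm3\pi i/4}$, $\rho\ge0$, and the resulting integral is holomorphic for $|\arg t|<\pi/4$. For $z\in\Sigma$ with $|z|\ge1$ we have $|\Phi(z)|\ge\cos(3\pi/8)\Phi(|z|)\ge c|z|^{b/2}$. In the separated case $m\circ\Phi$ thus decays faster than any power, so $J=0$ will do. The last assertion follows from $h(t)=\int_0^{T_0}g(s)K^{(J)}(t-s)\,ds$ for $t>T_0$.
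\end{proof}

The statement ``$h_1=h_2$ for $t<T$'' will mean equality of distributions on $(-\infty,T)$. When the traces are locally integrable, as they are for separated configurations, this is just equality almost everywhere on $(0,T)$.

\section{The symbol on the Riemann surface of the logarithm}\label{sec:symbol}

Substituting $z=e^w$, we set
\[
f(w)=\int e^{\alpha w}\,d\mu(\alpha),\qquad M(w)=m(f(w)).
\]
Then $f$ is entire and $M$ is meromorphic in the whole plane. Also
\begin{equation}\label{eqn:fbound}
|f(w)|\le f(\re w)\le Ce^{\max(\re w,\,0)},
\end{equation}
and on the real axis $f$ increases from $0$ to $\infty$. Its values on the imaginary axis form the Fourier transform of $\mu$, so $f$ determines $\mu$.

In this section $\mu_1,\mu_2$ satisfy Assumption~\ref{ass:mu}, and $m_1,m_2$ are any nonconstant functions of the form \eqref{eqn:m}. The poles of $m_1$ are denoted by $-\lambda_n$, and $\xi_n=\log\lambda_n$.

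\subsection{Comparing two symbols}

\begin{lemma}\label{lem:bounded}
If $f_2(x)-af_1(x)$ stays bounded as $x\to+\infty$, then $\mu_2=a\mu_1$.
\end{lemma}

\begin{proof}
The entire function $f_2-af_1$ has order at most one. It is bounded for $\re w\le0$ by \eqref{eqn:fbound}, and on the positive axis by hypothesis. The Phragm\'en--Lindel\"of theorem in the first and fourth quadrants shows that it is bounded, hence constant. It tends to zero as $x\to-\infty$.
\end{proof}

The next lemma uses $\log f_1$ as a coordinate on the half-strips
\[
S(X,Y)=\{\zeta:\ \re\zeta>X,\ |\im\zeta|<Y\}.
\]
It is important that $Y$ can be as large as we please.

\begin{lemma}\label{lem:psi}
For every $Y>0$ there are $X$ and holomorphic functions $W,\psi$ on $S(X,Y)$, real on the real axis, such that
\[
f_1(W(\zeta))=e^\zeta,\qquad f_2(W(\zeta))=e^{\psi(\zeta)}.
\]
The derivative $\psi'$ is bounded. As $\re\zeta\to\infty$ we have, uniformly, $\re W(\zeta)\to\infty$ and $\psi'(\zeta)\to\kappa:=b_2/b_1$.
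\end{lemma}

\begin{proof}
As $x\to+\infty$, the probability measures $e^{\alpha x}d\mu_j(\alpha)/f_j(x)$ converge weakly to the point mass at $b_j$. Hence
\[
f_j(x+\omega)/f_j(x)\to e^{b_j\omega}
\]
locally uniformly in $\omega\in\mathbb C$. So for large $X'$ the $f_j$ have no zeros in $S'=S(X',2Y/b_1)$, and the branches $L_j=\log f_j$ that are real on the real axis satisfy $L_j'\to b_j$ uniformly. After increasing $X'$ we have $\re L_1'>0$ on the convex set $S'$, so $L_1$ is injective there.

For large real $\xi$, let $x$ be the real solution of $L_1(x)=\xi$. As $\xi\to\infty$, $L_1(x+\omega)-\xi-b_1\omega\to0$ uniformly on the disc $|\omega|\le3Y/(2b_1)$. By Rouch\'e's theorem, $L_1(x+\omega)$ takes on this disc every value $\xi+i\eta$ with $|\eta|<Y$. Thus $W=L_1^{-1}$ is defined on $S(X,Y)$ for large $X$, and $\re W\to\infty$. Put $\psi=L_2\circ W$. Then $\psi'=(L_2'/L_1')\circ W\to\kappa$, and $\psi'$ is bounded once $X$ is large enough.
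\end{proof}

From now on $Y\ge3\pi$. The function
\begin{equation}\label{eqn:D}
D(\zeta)=\psi(\zeta+i\pi)-\psi(\zeta-i\pi)-2\pi i
\end{equation}
is bounded and holomorphic on $S(X,Y-\pi)$. It measures the failure of $f_2$ to be a single-valued function of $f_1$ near infinity.

\begin{lemma}\label{lem:D}
If $D\equiv0$, then $\mu_2=a\mu_1$ for some $a>0$.
\end{lemma}

\begin{proof}
The function $\psi(\zeta)-\zeta$ extends to a $2\pi i$-periodic holomorphic function on $\re\zeta>X$. It therefore equals $\chi(e^{-\zeta})$, with $\chi$ holomorphic in a punctured disc about $0$. Since $\psi'$ is bounded, $\chi(s)=O(\log(1/|s|))$. The singularity is thus removable, and $\chi(0)$ is real. As $x\to+\infty$,
\[
f_2(x)=f_1(x)\exp\chi\bigl(1/f_1(x)\bigr)=e^{\chi(0)}f_1(x)+O(1),
\]
and Lemma~\ref{lem:bounded} applies.
\end{proof}

\subsection{What the poles determine}

\begin{lemma}\label{lem:poles}
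Suppose that $m_1$ is not rational and that $M_1$ and $M_2$ have the same poles in some right half-plane. Then $m_2$ is not rational, and for all large $n$ the number $\exp\psi(\xi_n+i\pi)$ is a pole of $m_2$ and $D(\xi_n)=0$.
\end{lemma}

\begin{proof}
At $w_n=W(\xi_n+i\pi)$ we have $f_1(w_n)=-\lambda_n$, so $w_n$ is a pole of $M_1$. For large $n$ it is then a pole of $M_2$. This means that $f_2(w_n)=\exp\psi(\xi_n+i\pi)$ is a pole of $m_2$. These numbers tend to infinity, so $m_2$ is not rational. They are negative, so $\im\psi(\xi_n+i\pi)$ is an odd multiple of $\pi$.

On the other hand $\im\psi(\xi_n+i\pi)\to\kappa\pi$ by Lemma~\ref{lem:psi}. Hence $\kappa$ is an odd positive integer. We may now exchange the two indices and conclude that $1/\kappa$ is one as well. Thus $\kappa=1$ and $\im\psi(\xi_n+i\pi)=\pi$ for large $n$. Since $\psi(\bar\zeta)=\overline{\psi(\zeta)}$, this says that $D(\xi_n)=0$.
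\end{proof}

If $m_j$ is rational, we let $k_j\ge1$ be the multiplicity with which it takes its value at $\lambda=\infty$.

\begin{proposition}\label{prop:equal}
If $M_1\equiv M_2$, then exactly one of the following holds.
\begin{itemize}
\item[(i)] For some $a>0$ we have $\mu_2=a\mu_1$ and $m_1(\lambda)=m_2(a\lambda)$.
\item[(ii)] Both $m_j$ are rational, $b_1\ne b_2$, and $k_1b_1=k_2b_2$.
\end{itemize}
\end{proposition}

\begin{proof}
The alternatives exclude each other. In (i) it suffices to prove $\mu_2=a\mu_1$, as the identity for the $m_j$ then follows from $m_1(f_1)=m_2(af_1)$.

Suppose first that one of the $m_j$, say $m_1$, is not rational. Put $v_\pm(\zeta)=\exp\psi(\zeta\pm i\pi)$. Evaluating $M_1=M_2$ at $W(\zeta\pm i\pi)$ gives
\[
m_2(v_+(\zeta))=m_1(-e^\zeta)=m_2(v_-(\zeta)).
\]
Fix a large $n$. By Lemma~\ref{lem:poles}, $v_+(\xi_n)=v_-(\xi_n)$, and this point is a pole of $m_2$. The pole is simple, so $m_2$ is injective near it as a map to the Riemann sphere. It follows that $v_+=v_-$, that is $e^D=1$, near $\xi_n$. As $D(\xi_n)=0$, we get $D\equiv0$, and Lemma~\ref{lem:D} gives (i).

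Suppose next that both are rational. Letting $x\to+\infty$ in $M_1(x)=M_2(x)$ shows that they have the same value $v$ at infinity. Put $R_j=m_j$ if $v=\infty$, and $R_j=1/(m_j-v)$ otherwise. Then $R_j(\lambda)=C_j\lambda^{k_j}(1+O(1/\lambda))$ with $C_j\ne0$, and $R_1(f_1(x))=R_2(f_2(x))$. Since $x^{-1}\log f_j(x)\to b_j$, we obtain $k_1b_1=k_2b_2$. If $b_1\ne b_2$ this is (ii). Otherwise $k_1=k_2=k$, and taking $k$-th roots of the absolute values gives
\[
|C_1|^{1/k}f_1(x)=|C_2|^{1/k}f_2(x)+O(1).
\]
Lemma~\ref{lem:bounded} now gives (i).
\end{proof}

When the input is unknown we shall not have $M_1\equiv M_2$. Under \eqref{eqn:dense}, the location of the poles is enough.

\begin{proposition}\label{prop:share}
Suppose that $m_1$ satisfies \eqref{eqn:dense} and that $M_1$ and $M_2$ have the same poles in some right half-plane. Then $\mu_2=a\mu_1$ for some $a>0$.
\end{proposition}

\begin{proof}
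Take $Y$ so large that $\theta:=\pi/(2(Y-\pi))\le\varepsilon$. The map $\zeta\mapsto\sinh(\theta(\zeta-X))$ sends $S(X,Y-\pi)$ conformally onto the right half-plane. By Lemma~\ref{lem:poles}, it turns $D$ into a bounded holomorphic function with zeros at positive points $s_n\sim C\lambda_n^\theta$. Since $\sum1/s_n=\infty$, Blaschke's theorem gives $D\equiv0$, and Lemma~\ref{lem:D} applies.
\end{proof}

\section{Determining the measure $\mu$ in an unknown medium}\label{sec:known}

Multiplying $\mu$, $\LL$ and $F$ by the same positive constant leaves $u$ unchanged. In an unknown medium, then, $\mu$ can at best be found up to a factor. There is also nothing to be learned if $g$ vanishes or if $m$ is constant, for then $h$ is a multiple of $g$ whatever $\mu$ may be.

\begin{theorem}[Uniqueness in an unknown medium]\label{thm:known}
Let $\mu_1,\mu_2$ satisfy Assumption~\ref{ass:mu}, and let $\EE_1,\EE_2$ be any two configurations with $m_1$ nonconstant. Let both be driven by the same input $g$, which does not vanish almost everywhere on $(0,T)$. If $h_1=h_2$ for $t<T$, then
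\begin{equation}\label{eqn:concl}
\mu_2=a\mu_1\quad\text{and}\quad m_1(\lambda)=m_2(a\lambda)\quad\text{for some }a>0,
\end{equation}
unless $m_1,m_2$ are both rational and $b_1\ne b_2$. In particular, \eqref{eqn:concl} holds in each of the following cases.
\begin{itemize}
\item[(a)] $\EE_1$ is separated. Here the hypotheses on $g$ and $m_1$ hold whenever $h_1$ is not identically zero on $(0,T)$.
\item[(b)] For $j=1,2$, $m_j(\lambda)=v_j+\gamma_j/\lambda+o(1/\lambda)$ as $\lambda\to+\infty$, with $\gamma_j\ne0$.
\item[(c)] $m_1=m_2$, as happens when the configuration is known. In this case $\mu_1=\mu_2$.
\end{itemize}
\end{theorem}

\begin{proof}
We reduce to the Laplace domain by the argument used in \cite{JK}. Apply Lemma~\ref{lem:kernel} with a common $J$. The function $g*(K_1-K_2)$ vanishes for $t<0$ and its $J$-th derivative vanishes for $t<T$, so it vanishes for $t<T$. By Titchmarsh's theorem $K_1=K_2$ on some interval $(0,\tau)$, and by analyticity $K_1\equiv K_2$. Hence $m_1\circ\Phi_1=m_2\circ\Phi_2$ for $\re z>1$, and continuation in $w$ gives $M_1\equiv M_2$. In particular $m_2$ is nonconstant. The first assertion is now Proposition~\ref{prop:equal}.

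In case (a), Lemma~\ref{lem:separated} shows that $m_1$ is not rational. In cases (b) and (c), if the $m_j$ are rational then $k_1=k_2$, which rules out alternative (ii) of the proposition. Finally, in case (c) we have $m_1(\lambda)=m_1(a\lambda)$, and the first nonconstant term of the Taylor series at $0$ forces $a=1$.
\end{proof}

Case (c) contains the uniqueness theorem of \cite{RZ}, and case (a) shows that its operator and observation point need not be known if $\mu$ is normalized to have mass one.

\begin{remark}
The proof uses the configuration only through \eqref{eqn:m} and \eqref{eqn:hhat}. It therefore applies as well in the setting of \cite{JK}, which allows finite smoothness and Neumann conditions. There \eqref{eqn:m} holds with $N=0$, and the nondegeneracy hypotheses of \cite[Theorems 2.1 and 2.2]{JK} give condition (b). For the second of these theorems, note that an initial state $u_0$ is covered by applying \eqref{eqn:model} to $u-u_0$ with $g=1$ and $F=\LL u_0$, and adding $\ell(u_0)$ to $m$. The trace is then analytic for $t>0$, so any time window suffices. In both theorems the conclusion improves to $\mu_2=a\mu_1$, and the sign conditions can be dropped.
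\end{remark}

The exceptional case of Theorem~\ref{thm:known} occurs, even with nonnegative sources and smooth densities.

\begin{example}\label{ex:finite}
Take $\Omega=(0,\pi)$, $\varphi=0$ and $\ell(u)=u(\pi/2)$. Let
\[
\LL_1=\partial_x^2,\quad F_1=\tfrac18(\sin x+\sin3x)=\tfrac12\sin x\cos^2x,
\qquad \LL_2=9\partial_x^2,\quad F_2=\sin x .
\]
Then $m_1(\lambda)=1/(\lambda^2+10\lambda+9)$ and $m_2(\lambda)=1/(\lambda+9)$. Let $\mu_1$ be any measure on $(0,\frac12]$ satisfying Assumption~\ref{ass:mu}, and put $\mu_2=10\mu_1+\mu_1*\mu_1$. Then $\Phi_2=10\Phi_1+\Phi_1^2$, so $h_1=h_2$ for all times and every input.
\end{example}

\section{Determining $\mu$ when the input is also unknown}\label{sec:blind}

In this section $g_1,g_2\in L^1(0,\infty)$ vanish for $t>T_0$ and are otherwise unrelated. Their Laplace transforms $G_1,G_2$ are entire. Suppose that $h_1=h_2$ on a set with an accumulation point in $(T_0,\infty)$. By Lemma~\ref{lem:kernel}, $h_1-h_2$ is supported in $[0,T_0]$, so its Laplace transform $P$ is entire too. Continuing \eqref{eqn:hhat} in $w$, we obtain
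\begin{equation}\label{eqn:blind}
G_1(e^w)M_1(w)-G_2(e^w)M_2(w)=P(e^w),\qquad w\in\mathbb C.
\end{equation}
A pole of $M_1$ may now be hidden by a zero of $G_1$. But such a zero is repeated on every sheet of the logarithm, and we shall use this to limit the damage.

\begin{definition}
The measure $\mu$ is \emph{commensurate} if it is carried by $\{1/p,2/p,\dots,1\}$ for some integer $p\ge1$, that is, if it is a finite combination of point masses at rational orders.
\end{definition}

Since $f(w+2\pi ip)-f(w)$ is the transform of the measure $(e^{2\pi ip\alpha}-1)\,d\mu(\alpha)$, the measure $\mu$ is commensurate exactly when $f$ has a period $2\pi ip$ with $p\ge1$ an integer. A measure with a density is never commensurate.

\begin{lemma}\label{lem:aperiodic}
Let $\mu$ not be commensurate. For all $w$ outside a countable set, the numbers $f(w+2\pi ik)$, $k\in\mathbb Z$, are distinct and form a bounded set. If $m$ is nonconstant, then $M$ has no period $2\pi ip$ with $p\ge1$ an integer.
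\end{lemma}

\begin{proof}
For $k\ne k'$ the entire function $f(w+2\pi ik)-f(w+2\pi ik')$ is not identically zero, so it has countably many zeros. Boundedness is \eqref{eqn:fbound}. If $M$ had period $2\pi ip$, then $m$ would take a single value on a bounded infinite set $\{f(w+2\pi ipk):k\in\mathbb Z\}$, and would be constant.
\end{proof}

\begin{lemma}\label{lem:six}
Suppose that \eqref{eqn:blind} holds with $G_1G_2\not\equiv0$, that neither $m_j$ is constant, and that neither $\mu_j$ is commensurate. Then the set
\[
Z=\{e^w:\ w\text{ is a pole of exactly one of }M_1,M_2\}
\]
has at most six points.
\end{lemma}

\begin{proof}
Let $z_0=e^{w_0}$, where $w_0$ is a pole of, say, $M_1$ but not $M_2$. Divide $G_1,G_2,P$ by a common power of $z-z_0$ so that they remain entire and do not all vanish at $z_0$. Then \eqref{eqn:blind} forces $G_1(z_0)=0$. At any point $w_0+2\pi ik$ where both $M_j$ are regular we therefore have
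\[
-G_2(z_0)M_2(w_0+2\pi ik)=P(z_0).
\]
This implies that $G_2(z_0)\ne0$ and that $M_2$ takes there a value $v$ independent of $k$. So for every $k$, either $f_1(w_0+2\pi ik)$ is a pole of $m_1$, or $f_2(w_0+2\pi ik)$ is a pole of $m_2$ or a root of $m_2=v$. By \eqref{eqn:fbound} only finitely many such poles and roots are involved.

Assume now that $Z$ contains seven points $e^{w_1},\dots,e^{w_7}$. By the above there is a finite set $E$ such that, for each $\nu=1,\dots,7$ and each $k\in\mathbb Z$,
\begin{equation}\label{eqn:either}
f_1(w_\nu+2\pi ik)\in E\quad\text{or}\quad f_2(w_\nu+2\pi ik)\in E .
\end{equation}
Choose $\delta>0$ smaller than the distance between any two distinct points of $E$.

For an integer $p\ge1$ put $\Delta_j(w)=f_j(w+2\pi ip)-f_j(w)$. The numbers $\Delta_j(w_\nu+2\pi ik)$ are the Fourier coefficients of the measure $e^{\alpha w_\nu}(e^{2\pi ip\alpha}-1)\,d\mu_j(\alpha)$ on $(0,1]\simeq\mathbb R/\mathbb Z$. By Wiener's theorem,
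\[
\lim_{n\to\infty}\frac1{2n+1}\sum_{|k|\le n}|\Delta_j(w_\nu+2\pi ik)|^2
=\sum_\alpha|e^{\alpha w_\nu}|^2\,|e^{2\pi ip\alpha}-1|^2\,\mu_j(\{\alpha\})^2 .
\]
These fourteen sums can be made simultaneously as small as we like. Indeed, finitely many atoms account for all but an arbitrarily small part of them, uniformly in $p$. By Dirichlet's approximation theorem we can choose $p$ so that $p\alpha$ is close to an integer for each of those atoms. By Chebyshev's inequality we may therefore fix $p$ for which the set $I$ of those $k\in\mathbb Z$ with
\[
|\Delta_j(w_\nu+2\pi ik)|<\delta/2,\qquad|\Delta_j(w_\nu+2\pi i(k+p))|<\delta/2\qquad\text{for all }j,\nu
\]
has lower density at least $13/14$.

Let $k\in\ I$, and consider the three points $w_\nu+2\pi i(k+sp)$, $s=0,1,2$. By \eqref{eqn:either}, one of the two functions $f_j$ takes values in $E$ at two of them. These values differ by less than $\delta$, so they are equal. Consequently the entire function
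\[
\Pi(w)=\prod_{j=1}^2\ \prod_{0\le s<s'\le2}\bigl[f_j(w+2\pi is'p)-f_j(w+2\pi isp)\bigr]
\]
vanishes at $w_\nu+2\pi ik$ for all $k\in I$ and all $\nu$. The seven progressions are disjoint, so the number $n(t)$ of zeros of $\Pi$ in $|w|\le t$ satisfies
\[
n(t)\ge\Bigl(7\cdot\frac{13}{14}-o(1)\Bigr)\frac t\pi=\Bigl(\frac{13}2-o(1)\Bigr)\frac t\pi .
\]
But $\Pi\not\equiv0$, because neither $\mu_j$ is commensurate, and $|\Pi(w)|\le Ce^{6\max(\re w,0)}$ by \eqref{eqn:fbound}. Jensen's formula then gives
\[
\int_1^r\frac{n(t)}t\,dt\le\frac{6r}\pi+O(\log r),
\]
which is a contradiction.
\end{proof}

This brings us to the second main result. Its hypotheses on the measure and the configuration concern only one of the two experiments.

\begin{theorem}[Uniqueness with unknown medium and input]\label{thm:blind}
Let $\mu_1,\mu_2$ satisfy Assumption~\ref{ass:mu}, with $\mu_1$ not commensurate. Let $\EE_1,\EE_2$ be configurations such that $m_1$ satisfies \eqref{eqn:dense}, which is the case if $\EE_1$ is separated and $h_1\not\equiv0$. Let $g_1,g_2\in L^1(0,\infty)$ vanish for $t>T_0$, with $g_1\ne0$. If $h_1=h_2$ on a set with an accumulation point in $(T_0,\infty)$, then
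\[
\mu_2=a\mu_1,\qquad g_2=c\,g_1,\qquad m_1(\lambda)=c\,m_2(a\lambda)+c'
\]
for some real constants $a>0$, $c\ne0$ and $c'$.
\end{theorem}

\begin{proof}
We have \eqref{eqn:blind} with $G_1\not\equiv0$. If $G_2\equiv0$, or $m_2$ were constant, or $\mu_2$ were commensurate, then \eqref{eqn:blind} would give $M_1$ a period $2\pi ip$, contrary to Lemma~\ref{lem:aperiodic}. So Lemma~\ref{lem:six} applies. Since $Z$ is finite, $M_1$ and $M_2$ have the same poles in a right half-plane, and Proposition~\ref{prop:share} gives $\mu_2=a\mu_1$.

Now take $w$ outside the countable set of Lemma~\ref{lem:aperiodic}, and such that no $w+2\pi ik$ is a pole of $M_1$ or $M_2$. With $z=e^w$, the meromorphic function
\[
\lambda\mapsto G_1(z)m_1(\lambda)-G_2(z)m_2(a\lambda)-P(z)
\]
vanishes on the bounded infinite set $\{f_1(w+2\pi ik):k\in\mathbb Z\}$, hence identically. Differentiating in $\lambda$, we find that $G_1(z)m_1'(\lambda)=aG_2(z)m_2'(a\lambda)$, and by continuity this holds for all $z$. Choosing $\lambda>0$ at which neither derivative vanishes gives $G_2=cG_1$ with $c$ real and nonzero. Then $m_1'(\lambda)=ca\,m_2'(a\lambda)$ for all $\lambda$, which completes the proof.
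\end{proof}

\subsection{One spatial variable}

For the rest of the paper $\Omega=(0,1)$ and $F=0$, and the boundary conditions are $u_j(0,t)=g_j(t)$ and $u_j(1,t)=0$. Let $y_j(x,\lambda)$ solve $\LL_jy=\lambda y$ with $y(1)=0$ and $y'(1)=-1$. Then $V_j(\lambda)=y_j(\cdot,\lambda)/y_j(0,\lambda)$.

The flux at the driven end determines the potential along with everything else.

\begin{corollary}\label{cor:all}
Let $\LL_j=\partial_x^2-q_j(x)$ and $h_j(t)=\partial_xu_j(0,t)$. Suppose that the measures, inputs and traces satisfy the hypotheses of Theorem~\ref{thm:known} or those of Theorem~\ref{thm:blind}. Then $\mu_1=\mu_2$, $q_1=q_2$ and $g_1=g_2$.
\end{corollary}

\begin{proof}
Here $m_j$ is the Weyl function $y_j'(0,\lambda)/y_j(0,\lambda)$. Its poles are the negatives of all the Dirichlet eigenvalues, which are asymptotic to $n^2\pi^2$, so \eqref{eqn:dense} holds. Either theorem gives $\mu_2=a\mu_1$, $g_2=cg_1$ and $m_1(\lambda)=cm_2(a\lambda)+c'$. Comparing the poles gives $a=1$. Since $m_j(\lambda)=-\sqrt\lambda+o(1)$ as $\lambda\to+\infty$, we get $c=1$ and $c'=0$. The Borg--Marchenko theorem then gives $q_1=q_2$.
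\end{proof}

For the measurements of \cite{RZ}, no measure needs to be excluded if the record starts at $t=0$.

\begin{corollary}\label{cor:RZ}
Let $\mu_1,\mu_2$ satisfy Assumption~\ref{ass:mu}, and let $\LL_1,\LL_2$ be arbitrary operators of the form in Section~\ref{sec:prelim}. Let $h_j$ be either $u_j(x_j,t)$ with $0<x_j<1$ or $\partial_xu_j(x_j,t)$ with $0<x_j\le1$. Let $g_1,g_2\in L^1(0,\infty)$ vanish for $t>T_0$, with $g_1\ne0$. If $h_1=h_2$ on $(0,T)$ for some $T>T_0$, then $\mu_2=a\mu_1$ for some $a>0$.
\end{corollary}

\begin{proof}
If $m_j(\lambda)=0$, then $-\lambda$ is an eigenvalue of $-\LL_j$ on $(x_j,1)$, with a Dirichlet condition at $1$ and a Dirichlet or Neumann condition at $x_j$. There are no zeros when $x_j=1$. Thus all zeros and poles of $m_j$ are negative, and by Lemma~\ref{lem:separated} both $m_j$ satisfy \eqref{eqn:dense}. By analyticity $h_1=h_2$ for all $t$, so \eqref{eqn:blind} holds with $P=0$, and $G_2\not\equiv0$. Hence $M_1(w)=Q(e^w)M_2(w)$ with $Q=G_2/G_1$.

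If $\mu_j$ is not a multiple of $\delta_1$, then $\im f_j(x+i\eta)=\int e^{\alpha x}\sin(\alpha\eta)\,d\mu_j\ne0$ for $0<|\eta|\le\pi$. In that case $M_j$ has no zeros or poles in the strip $|\im w|\le\pi$. If this applies to both measures, $Q$ has no zeros or poles in $\mathbb C\setminus\{0\}$. Then $M_1$ and $M_2$ have the same poles, and Proposition~\ref{prop:share} applies.

Otherwise one measure, say $\mu_1$, is a multiple of $\delta_1$. Then $M_1$, and with it $M_2$, has period $2\pi i$. Now $M_2$ has poles, because $f_2$ takes all large negative values by Lemma~\ref{lem:psi} with the indices exchanged. So it has a pole in the strip, and $\mu_2$ is a multiple of $\delta_1$ as well.
\end{proof}

With a late window, in contrast, the hypothesis on $\mu_1$ in Theorem~\ref{thm:blind} cannot be omitted, even in a known medium. The construction uses series in the derivatives of a Gevrey function, a device from the control of the heat equation \cite{LMR}.

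\begin{example}\label{ex:half}
Let $\LL=\partial_x^2$ and $h(t)=u(x_0,t)$ with $0<x_0<1$. Then $m(\lambda)=y(x_0,\lambda)/y(0,\lambda)$, where $y(x,\lambda)=\sinh((1-x)\sqrt\lambda)/\sqrt\lambda$. Take
\[
\mu_1=\delta_{1/2},\qquad\mu_2=\delta_{1/2}+\delta_1,
\]
so that $\Phi_j(z)=(j-1)z+\sqrt z$. Multiplying numerator and denominator by $y(0,(j-1)z-\sqrt z)$, we can write
\[
m(\Phi_j(z))=\frac{E_j(z)+\sqrt z\,O_j(z)}{B_j(z)} .
\]
Here $E_j,O_j,B_j$ are entire, have real Taylor coefficients and are bounded by $C\exp(C|z|^{1/2})$. Also $O_j(0)\ne0$, because $m'(0)\ne0$.

Choose a real smooth $\phi\not\equiv0$ supported in $[0,T_0]$ with $|\phi^{(k)}|\le C^{k+1}(k!)^{3/2}$. An entire function $H(z)=\sum H_kz^k$ with the above bound has $|H_k|\le C^{k+1}(k!)^{-2}$. Hence $H(\partial_t)\phi=\sum H_k\phi^{(k)}$ is smooth, is supported in $[0,T_0]$ and has Laplace transform $H\hat\phi$. With the inputs
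\[
g_1=(B_1O_2)(\partial_t)\phi,\qquad g_2=(B_2O_1)(\partial_t)\phi
\]
we obtain $\hat h_1-\hat h_2=(O_2E_1-O_1E_2)\hat\phi$. Therefore $h_1=h_2$ for all $t>T_0$. This common trace is not identically zero on $(T_0,\infty)$, since $\hat h_1=(O_2E_1+\sqrt z\,O_1O_2)\hat\phi$ is not entire.
\end{example}

\begin{remark}
Some questions remain. Example~\ref{ex:half} shows that commensurate measures cannot all be admitted in Theorem~\ref{thm:blind}, but we have not decided which of them can. That theorem also relies on the product form of the excitation and on a zero initial state, whereas \cite{AY}, for one order and a known operator, allows an unknown initial state. Finally, our proofs use analytic continuation and do not address the question of stability raised in \cite{RZ}.
\end{remark}

\section*{Appendix}

Besides Jensen's formula, Rouch\'e's theorem and standard elliptic theory, we have used the following classical results. The first three can be found in \cite{Levin}.

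\begin{cited}[Phragm\'en--Lindel\"of]
Let $H$ be holomorphic in a sector of opening $\vartheta\le2\pi$, continuous up to its sides and bounded on them. If $|H(z)|\le C\exp(|z|^\rho)$ for some $\rho<\pi/\vartheta$, then $H$ is bounded in the sector.
\end{cited}

\begin{cited}[Blaschke]
If a bounded holomorphic function in the right half-plane vanishes at distinct positive points $s_n\to\infty$ with $\sum1/s_n=\infty$, then it vanishes identically.
\end{cited}

\begin{cited}[Titchmarsh]
If $g,K\in L^1(0,T)$ and $g*K=0$ almost everywhere on $(0,T)$, then there are $T_1,T_2\ge0$ with $T_1+T_2\ge T$ such that $g=0$ almost everywhere on $(0,T_1)$ and $K=0$ almost everywhere on $(0,T_2)$.
\end{cited}

\begin{cited}[Wiener, see \cite{Katznelson}]
For a finite complex measure $\tau$ on $\mathbb R/\mathbb Z$,
\[
\lim_{n\to\infty}\frac1{2n+1}\sum_{|k|\le n}\Bigl|\int e^{2\pi ik\alpha}\,d\tau(\alpha)\Bigr|^2=\sum_\alpha|\tau(\{\alpha\})|^2 .
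\]
\end{cited}

\begin{cited}[Borg--Marchenko, see \cite{Simon}]
Let $q\in L^1(0,1)$ be real, and let $y\not\equiv0$ solve $y''-qy=\lambda y$ with $y(1)=0$. Then $m(\lambda)=y'(0,\lambda)/y(0,\lambda)$ satisfies $m(\lambda)=-\sqrt\lambda+o(1)$ as $\lambda\to+\infty$, and $m$ determines $q$ almost everywhere.
\end{cited}

\begin{thebibliography}{99}

\bibitem{AY} R.~Ashurov and M.~Yamamoto. Uniqueness in determining the temporal source factor and the fractional order with an unknown initial value. arXiv:2609.30794, 2026.

\bibitem{Janno} J.~Janno. Uniqueness of simultaneous reconstruction of general space- and time-dependent sources and initial states in fractional diffusion equations and systems from single boundary measurements. arXiv:2604.25266, 2026.

\bibitem{JannoKian} J.~Janno and Y.~Kian. Inverse source problem with a posteriori boundary measurement for fractional diffusion equations. arXiv:2207.06468, 2022.

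\bibitem{JannoKinash} J.~Janno and N.~Kinash. Reconstruction of an order of derivative and a source term in a fractional diffusion equation from final measurements. \emph{Inverse Problems}, 34:025007, 2018.

\bibitem{JKmulti} B.~Jin and Y.~Kian. Recovering multiple fractional orders in time-fractional diffusion in an unknown medium. \emph{Proc. R. Soc. A}, 477:20210468, 2021.

\bibitem{JK1} B.~Jin and Y.~Kian. Recovery of the order of derivation for fractional diffusion equations in an unknown medium. \emph{SIAM J. Appl. Math.}, 82, 2022. arXiv:2101.09165.

\bibitem{JK} B.~Jin and Y.~Kian. Recovery of a distributed order fractional derivative in an unknown medium. \emph{Commun. Math. Sci.}, 21, 2023. arXiv:2207.12929.

\bibitem{Katznelson} Y.~Katznelson. \emph{An Introduction to Harmonic Analysis}. Cambridge University Press, third edition, 2004.

\bibitem{Kochubei} A.~N. Kochubei. Distributed order calculus and equations of ultraslow diffusion. \emph{J. Math. Anal. Appl.}, 340:252--281, 2008.

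\bibitem{LMR} B.~Laroche, P.~Martin, and P.~Rouchon. Motion planning for the heat equation. \emph{Int. J. Robust Nonlinear Control}, 10:629--643, 2000.

\bibitem{Levin} B.~Ya. Levin. \emph{Lectures on Entire Functions}. American Mathematical Society, 1996.

\bibitem{LFL} Z.~Li, K.~Fujishiro, and G.~Li. Uniqueness in the inversion of distributed orders in ultraslow diffusion equations. \emph{J. Comput. Appl. Math.}, 369:112564, 2020. Preprint version arXiv:1707.02556.

\bibitem{LLY} Z.~Li, Y.~Luchko, and M.~Yamamoto. Analyticity of solutions to a distributed order time-fractional diffusion equation and its application to an inverse problem. \emph{Comput. Math. Appl.}, 73:1041--1052, 2017.

\bibitem{RZ} W.~Rundell and Z.~Zhang. Fractional diffusion: recovering the distributed fractional derivative from overposed data. \emph{Inverse Problems}, 33:035008, 2017. arXiv:1608.02840.

\bibitem{Simon} B.~Simon. A new approach to inverse spectral theory, I. Fundamental formalism. \emph{Ann. of Math.}, 150:1029--1057, 1999.

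\end{thebibliography}

\end{document}
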